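\documentclass[11pt,a4paper]{article}
\usepackage{fullpage,times,amsmath,amssymb,amsthm}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\eps}{\varepsilon}

\title{Choosing $k$ Secretaries with Low Entropy: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An adversary hides $n$ numbers in $n$ labeled boxes. We pick an order, open the boxes one at a time, and keep $k$ of the numbers, deciding on each as it appears. The aim is to maximize their sum. Hajiaghayi, Kowalski, Krysta and Olkowski showed that, for $k<\log n/\log\log n$, a deterministic threshold algorithm has competitive ratio $1-4\sqrt{\log k/k}$ under an efficiently computable distribution of orders with entropy $O(\log\log n)$. They find the orders by derandomizing Chernoff bounds.

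We give a short, self-contained proof of this theorem, with the same constant. The orders are given by a formula: sort the boxes by a quadratic hash of a short fingerprint. The analysis consists of three applications of Chebyshev's inequality. The same proof gives ratio $1-18/\sqrt k$, whose error term has the optimal order, with entropy $O(\log k+\log\log n)$ for all $k\le n^{1/16}$.

\medskip\noindent
{\bf Keywords:} free order, multiple-choice secretary, entropy, limited independence
\end{abstract}

\section{Introduction}

Many online algorithms perform well only because their input is shuffled. For example, from $n$ numbers arriving in uniformly random order, one can select $k$ whose expected sum is a $1-O(1/\sqrt k)$ fraction of the best possible, and this error is unavoidable~\cite{Kle05}. But a uniform shuffle costs $\Theta(n\log n)$ random bits.

\medskip\noindent
{\bf Free-order secretary.} If the algorithm chooses the order itself, it can try to shuffle more cheaply. Kesselheim, Kleinberg and Niazadeh~\cite{KKN15} discovered that $O(\log\log n)$ bits suffice when $k$ is very small. Hajiaghayi, Kowalski, Krysta and Olkowski~\cite{HKKO} extended this to $k<\log n/\log\log n$, with a nearly optimal ratio. Their proof, the only one we know of, searches for a small set of orders that preserves the probability of every event used in a Chernoff-bound analysis. This suggests a question.
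\begin{quote}
{\em Can the orders simply be written down, with no search at all?}
\end{quote}
They can, because $3$-wise independent arrival times are already enough. Table~\ref{tab} compares the results.

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|c|c|}
\hline
 & competitive ratio & entropy & range of $k$ & ref.\\
\hline\hline
upper & $1-O(k^{-1/3})-o(1)$ & $O(\log\log n)$ & $\le(\log\log\log n)^a$ & \cite{KKN15}\\
bounds & $1-4\sqrt{\log k/k}$ & $O(\log\log n)$ & $<\log n/\log\log n$ & \cite{HKKO}\\
 & $1-\min\{4\sqrt{\log k},18\}/\sqrt k$ & $O(\log k+\log\log n)$ & $\le n^{1/16}$ & Sec.~\ref{sec:app}\\
\hline
lower & any positive constant & $\Omega(\log\log n)$ & $\le\log^a n$ & \cite{HKKO}\\
bounds & any positive constant & $\Omega(\log\log n)$ & $\le\log n$ & Sec.~\ref{sec:lower}\\
\hline
\end{tabular}
\caption{Our bounds, and earlier ones as stated in~\cite{HKKO}. Here $a\in(0,1)$ is a constant.}
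\label{tab}
\end{table}

\subsection{Preliminaries}

{\bf Notation.} Logarithms have base $2$. The entropy of a distribution $P$ on orders is $\sum_\pi P(\pi)\log(1/P(\pi))$. For a uniform draw from a multi-set $\cL$ it is at most $\log|\cL|$.

\medskip\noindent
{\bf Problem.} In the {\em free order $k$-secretary problem}, an adversary who knows the algorithm, but not its random choices, puts distinct nonnegative values in $n\ge k$ boxes. The algorithm draws an order, opens the boxes in that order, and irrevocably accepts or rejects each one. It may accept at most $k$. If exactly $k$ are required, as in~\cite{HKKO}, it fills up with the last boxes; this only enlarges the accepted set.

\medskip\noindent
{\bf Competitive ratio.} Let $\OPT$ be the sum of the $k$ largest values. An algorithm has ratio $\rho$ if, on every input, the expected sum it accepts is at least $\rho\cdot\OPT$.

\medskip\noindent
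{\bf Threshold algorithms.} A {\em multiple-threshold algorithm} cuts the order at checkpoints into consecutive phases. In each phase it accepts the values above a threshold computed from earlier values. Our algorithm also has a quota for each phase. This stays within the definition: make every position a checkpoint, and use the threshold $+\infty$ while the current quota is full.

\section{Our results and techniques}

{\bf Main contribution: a short proof.} We reprove the main theorem of~\cite{HKKO}.\footnote{The condition $k\ge2$ is implicit there. For $k=1$ the formula would give the unattainable ratio $1$.}

\begin{theorem}[{\cite[Theorem 1]{HKKO}}]\label{thm:main}
Let $2\le k<\log n/\log\log n$. In time polynomial in $n$ one can compute a multi-set $\cL_n$ of orders such that a deterministic multiple-threshold algorithm, run on a uniformly random member of $\cL_n$, has competitive ratio $1-4\sqrt{\log k/k}$. The entropy of this random order is $O(\log\log n)$.
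\end{theorem}

The argument gives the following stronger statement at no extra cost.

\begin{theorem}\label{thm:strong}
For $2\le k\le n^{1/16}$, the same holds with ratio $1-c/\sqrt k$, where $c=\min\{4\sqrt{\log k},\,18\}$, and with entropy $O(\log k+\log\log n)$.
\end{theorem}

\noindent
{\bf Our proof vs the previous proof.} The proof in~\cite{HKKO} analyzes uniform orders through negative association and splits each success event into atomic events. It then computes their conditional probabilities, builds short permutations by minimizing a pessimistic estimator, and lifts them to $n$ elements with a Reed--Solomon code. Of these ingredients we keep only the code. Their search takes time exponential in $k$, which is what limits $k$ in Theorem~\ref{thm:main}.

\medskip\noindent
{\bf Technical contributions.} There are two steps.

\smallskip\noindent
{\bf 1. Explicit orders} (Section~\ref{sec:orders}). Four random field elements assign an arrival time to each box. With high probability, the times of the $k^2$ best boxes are $3$-wise independent.

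\smallskip\noindent
{\bf 2. Second-moment analysis} (Section~\ref{sec:app}). We never ask that the whole run go well, since Chebyshev's inequality is too weak for that. We follow a single box and condition on its time, which leaves the other times pairwise independent. The box is at risk only if its rank is near $k$ or its time is near the end of a phase. Each risk decays like the inverse square of the distance, so its average is small.

\medskip\noindent
{\bf Lower bound.} The statement in~\cite{HKKO} also calls the entropy optimal, referring to lower bounds given there as separate theorems. To cover this too, Section~\ref{sec:lower} proves the following directly. Theorems~\ref{thm:main} and~\ref{thm:strong} do not depend on it.

\begin{theorem}\label{thm:lower}
Let $k\le\log n$. Any algorithm, even a randomized one, whose order has entropy $H$ has competitive ratio at most $2H/\log\log n+o(1)$ as $n\to\infty$.
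\end{theorem}

Whenever the ratio in Theorem~\ref{thm:main} is positive, that is, for $k\ge109$, it exceeds $0.003$. It therefore requires entropy $\Omega(\log\log n)$.

\section{Further related work}

\paragraph{Secretary problems.} Phases of doubling length, each with a threshold learned from all earlier values, come from Kleinberg~\cite{Kle05}. A version with fixed checkpoints appears in the survey of Gupta and Singla~\cite{GS20} and is the one used in~\cite{HKKO}. Our algorithm is another variant. The closest precursor of our analysis is in~\cite{KKN15}, where Kleinberg's algorithm is studied under limited independence of coarse arrival times (``block independence''), with error $O(k^{-1/3})+o(1)$.

\paragraph{Hashing.} Reed--Solomon fingerprints were brought to this problem in~\cite{KKN15}, and their balance is exploited in~\cite{HKKO}. Random polynomials are the standard source of limited independence~\cite{WC81}. Adding a hash value to another coordinate to get a bijection is the familiar Feistel step. Conditioning on one hash value and applying a moment bound to the others is also how Indyk analyzes min-wise hashing~\cite{Ind01}.

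\section{Dimension reduction and explicit orders}\label{sec:orders}

For $2\le k\le108$ we have $16\log k\ge k$, so the ratios in Theorems~\ref{thm:main} and~\ref{thm:strong} are at most $0$ and any single order will do. In this section and the next, assume $109\le k\le n^{1/16}$.

Let $q$ be the least power of two with $q\ge k^5\log n$. Since $n>2^{108}$, we have $kq^2\le4k^{11}\log^2n\le n$. Write $n=N+r$, where $q^2$ divides $N$ and $0\le r<q^2$, and fix $k$ disjoint groups of $r$ boxes each.

A {\em seed} consists of one of the groups and four elements $z,\alpha,\beta,\gamma$ of the field $\F_q$. The boxes of the chosen group are opened first and ignored. The other boxes are {\em kept}, and we number them $0,\dots,N-1$. Identify the digits $0,\dots,q-1$ with the elements of $\F_q$. For a kept box $x$ with base-$q$ digits $x_0,x_1,\dots$ (least significant first), compute in $\F_q$
\[
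g(x)=x_0+x_1z+x_2z^2+\cdots,\qquad h(x)=x_1+\alpha\,g(x)^2+\beta\,g(x)+\gamma .
\]
Reading $h(x)$ as an integer, call $(h(x)+1)/q\in\{1/q,2/q,\dots,1\}$ the {\em time} of $x$. The kept boxes are opened by increasing time, with ties broken by number.

Let $\cL_n$ contain one order for each seed. Then $|\cL_n|=kq^4\le n^2$. So $\cL_n$ is computable in polynomial time, and its entropy is $O(\log k+\log\log n)$.

\begin{lemma}\label{lem:hash}
{\rm(i)} For every seed, each time is taken by exactly $N/q$ kept boxes.

{\rm(ii)} Fix the group, and call $z$ {\em good} if $g$ is injective on the $k^2$ best kept boxes. A random $z$ is good with probability at least $1-1/(2k)$. For good $z$ and random $\alpha,\beta,\gamma$, the times of these boxes are uniform and $3$-wise independent.
\end{lemma}

\begin{proof}
(i) Fix $x_2,x_3,\dots$. As $q^2$ divides $N$, the pair $(x_0,x_1)$ ranges over all of $\F_q^2$. Both maps $(x_0,x_1)\mapsto(g,x_1)\mapsto(g,h)$ are bijections, so $h$ takes all values equally often.

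(ii) Two boxes give distinct polynomials in $z$ of degree at most $\log n$. Hence $z$ is bad with probability at most $\binom{k^2}{2}(\log n)/q\le1/(2k)$. By interpolation, a random polynomial of degree at most two takes independent uniform values at any three distinct points. Adding the fixed digits $x_1$ preserves this.
\end{proof}

\section{Application to the multiple-choice secretary problem}\label{sec:app}

Let $\eps=c/\sqrt k$. Since $k\ge109$, we have $\eps<1$ and $c^2>108$. Choose the integer $L\ge1$ for which $\delta=2^{-L}$ lies in $(\eps/3,2\eps/3]$. Then
\begin{equation}\label{eq:k}
k=c^2/\eps^2>12\cdot4^L .
\end{equation}
For $j=1,\dots,L$ put
\[
p_j=2^{-j},\qquad \sigma_j=\sqrt{p_j(1-p_j)},\qquad S=\sigma_1+\dots+\sigma_L,\qquad d_j=\frac{5\delta k}{16}\cdot\frac{\sigma_j}{S}.
\]

\begin{center}
\fbox{\parbox{0.92\textwidth}{
{\bf Algorithm} (positions and values refer to the kept boxes).\\[2pt]
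Reject the first $\delta N$ boxes. For $j=L,L-1,\dots,1$, run phase $j$ on the positions in $(p_jN,\,2p_jN]$:
\begin{enumerate}
\item Put $\tau_j=kp_j+d_j$ and $b_j=kp_j+3d_j$.
\item Take as threshold the $\lceil\tau_j\rceil$-th largest of the first $p_jN$ values.
\item Accept values above the threshold until $\lceil b_j\rceil$ have been accepted in this phase.
\end{enumerate}}}
\end{center}

The slack in the quotas is paid for by the initial segment, which uses none of the budget. Indeed, \eqref{eq:k} gives $\delta k>12\cdot2^L\ge16L$, so
\[
\sum_j\lceil b_j\rceil\le(1-\delta)k+\tfrac{15}{16}\delta k+L\le k .
\]
In particular $\tau_j<b_j\le k\le p_jN$, so the thresholds exist. The algorithm is deterministic, and its checkpoints do not depend on the seed. By Lemma~\ref{lem:hash}(i), phase $j$ consists exactly of the boxes with time in $(p_j,2p_j]$.

\subsection{Probabilistic analysis}

Fix the group and a good $z$. Let $v_1>v_2>\cdots$ be the kept values, let {\em box $i$} be the one holding $v_i$, and put $V=v_1+\dots+v_k$.

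\begin{lemma}\label{lem:phase}
The expected total value of the boxes $i\le k$ rejected in phase $j$ is at most $(5\sigma_j^2/d_j+1/q)\,V$.
\end{lemma}

\begin{proof}
We drop the index $j$. Fix $i\le k$ and condition on box $i$ having time $p+s$, where $s\in\{1/q,2/q,\dots,p\}$. The times of the other boxes among the $k^2$ best remain uniform and pairwise independent. Take $u$ of them, and let $Z$ count those falling in a window that contains a fraction $w\le p$ of all times. Then $Z$ has mean $uw$ and variance $uw(1-w)\le u\sigma^2$, since $p\le1/2$. For $\theta>0$, Chebyshev's inequality shows that
\begin{equation}\label{eq:cheb}
\frac{u\sigma^2}{(uw-\theta)^2}\quad\text{bounds}\quad
\begin{cases}\Pr[Z\ge\theta]&\text{if }uw<\theta,\\ \Pr[Z\le\theta]&\text{if }uw>\theta.\end{cases}
\end{equation}
As a function of real $u$, this bound increases in the first range and decreases in the second. Box $i$ can be rejected for two reasons.

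\smallskip\noindent
{\em It is below the threshold.} Then at least $\tau$ of the $i-1$ better boxes have time at most $p$. By~\eqref{eq:cheb}, this has probability at most
\[
A_i=\frac{k\sigma^2}{(\tau-(i-1)p)^2}.
\]

\noindent
{\em The quota is already full.} Put
\[
m=\frac{\tau+b}{p+s},\qquad\text{so that}\qquad mp-\tau=b-ms=\frac{bp-\tau s}{p+s}>0 .
\]
By~\eqref{eq:k}, $m\le2k\cdot2^L\le k^2-1$. Rank the kept boxes other than box $i$. Let $X$ count those among the best $\lceil m\rceil$ with time at most $p$, and let $Y$ count those among the best $\lfloor m\rfloor$ with time in $(p,p+s]$. If $X\ge\tau$, then every other box above the threshold is among the best $\lfloor m\rfloor$, so a full quota forces $Y\ge b$. By~\eqref{eq:cheb} and its monotonicity, the quota is therefore full with probability at most
\[
\Pr[X<\tau]+\Pr[Y\ge b]\le\frac{2m\sigma^2}{(mp-\tau)^2}
=\frac{2\sigma^2(\tau+b)(p+s)}{(bp-\tau s)^2}\le\frac{8\sigma^2bp}{(bp-\tau s)^2}=:B(s).
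\]

It remains to average. Each $s$ has probability $1/q$. Using the trivial bound for $s=p$, we see that box $i$ is rejected in this phase with probability at most $pA_i+\frac1q\sum_{s<p}B(s)+\frac1q$. Both $B(s)$ and $A_i$ are increasing, so
\[
\frac1q\sum_{s<p}B(s)\le\int_0^pB(s)\,ds=\frac{8\sigma^2}{b-\tau}=\frac{4\sigma^2}{d},
\qquad
\frac1k\sum_{i=1}^kpA_i\le\int_0^k\frac{p\sigma^2\,dy}{(\tau-yp)^2}\le\frac{\sigma^2}{\tau-kp}=\frac{\sigma^2}{d}.
\]
Since $v_i$ decreases while $A_i$ increases, the $v$-weighted average of the $A_i$ is at most their plain average. Hence $\sum_{i\le k}v_i\,pA_i\le V\sigma^2/d$, and the lemma follows.
\end{proof}

\subsection{Proof of Theorems~\ref{thm:main} and~\ref{thm:strong}}

A box lies in the initial segment with probability $\delta$. So, by Lemma~\ref{lem:phase}, the expected fraction of $V$ that is rejected is at most
\[
\delta+\sum_{j=1}^L\Big(\frac{5\sigma_j^2}{d_j}+\frac1q\Big)\le\delta+\frac{16S^2}{\delta k}+\frac1{2k}.
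\]
Now let the whole seed be random. A bad $z$ has probability at most $1/(2k)$ for every group. Each box is ignored with probability at most $1/k$, so $\E V\ge(1-1/k)\,\OPT$. As $\delta\le1/2$, the fraction of $\OPT$ lost in expectation is at most
\begin{equation}\label{eq:loss}
\delta+\frac{16S^2}{\delta k}+\frac2k\le\delta+\frac{16S^2+1}{\delta k}.
\end{equation}
Since $S$ is bounded, this is already $O(\eps)$. To get the stated constants, compute the first partial sums, rounding up:
\[
\begin{array}{c|cccccccc}
L&1&2&3&4&5&6&7&8\\ \hline
S&0.5&0.934&1.264&1.506&1.680&1.804&1.892&1.955\\
16S^2+1&5&15&27&38&47&54&59&63
\end{array}
\]
The remaining terms add at most $\sum_{j\ge9}2^{-j/2}<0.151$, so $S<2.106$ for all $L$. Therefore
\[
16S^2+1\le\min\{7L+12,\ 72\}\le\min\{\tfrac{32}9\log k,\ 72\}=\tfrac29c^2,
\]
where the second step uses $\log k>2L+3.5$, from~\eqref{eq:k}. Thus \eqref{eq:loss} is at most $\delta+2\eps^2/(9\delta)$. This is at most $\eps$, because $(\delta-\eps/3)(\delta-2\eps/3)\le0$. Theorem~\ref{thm:strong} is proved.

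If $109\le k<\log n/\log\log n$, then $k<\log n$ and $16\log k<k\log\log n<\log n$. So Theorem~\ref{thm:strong} applies, its entropy bound is $O(\log\log n)$, and Theorem~\ref{thm:main} follows.\qed

\section{Lower bound on the entropy}\label{sec:lower}

As in~\cite{KKN15,HKKO}, we pass to a few likely orders and find a structure common to them. We use a binary tree in place of their semitone sequences. The halving step that builds it is the one-dimensional case of the same-type lemma~\cite{BV98}.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $\ell=\sqrt{\log n}$ and $D=\lfloor(\log n)/(\ell+1)\rfloor$. Call an order {\em frequent} if it has probability at least $1/\ell$. There are $f\le\ell$ frequent orders. The others have total probability at most $H/\log\ell=2H/\log\log n$.

\smallskip\noindent
{\em The tree.} Given two disjoint sets of boxes of the same even size, scan an order until half of one set has appeared. Keep that half and the last half of the other set; the former entirely precedes the latter. Now split a set evenly and do this once for each frequent order. We get two subsets, each $2^{f+1}$ times smaller than the set, that no frequent order interleaves. Start from $2^{(f+1)D}\le n$ boxes and recurse. The result is a complete binary tree of depth $D$ whose leaves are boxes, and in which no frequent order interleaves the leaves of two siblings.

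\smallskip\noindent
{\em The values.} Independently, each internal node gives its children a uniformly random pair of distinct digits from $\{1,2,3\}$. A leaf gets value $n^w$, where $w$ is the decimal number spelled by its path from the root. All other boxes get fixed distinct values in $(0,1)$. The best box $x^*$ is worth at least $n$ times any other, so the competitive ratio is at most $\Pr[x^*\text{ is accepted}]+k/n$.

\smallskip\noindent
{\em Finding $x^*$.} Fix a frequent order and the algorithm's remaining random choices. Call a node {\em risky} if it has digit $2$ and its leaves precede those of its sibling. Let $R(x)$ count the risky nodes on the path to a leaf $x$. When $x$ is opened, the values seen so far determine $R(x)$. Given these values, the siblings of those $R(x)$ nodes have independent uniform digits in $\{1,3\}$, and $x=x^*$ only if all of them are $1$. Summing over the $k$ picks gives
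\[
\Pr[x^*\text{ is accepted and }R(x^*)\ge D/12]\le k\,2^{-D/12}.
\]
The path to $x^*$ enters a risky node exactly when the earlier and later child have digits $2$ and $1$. So $R(x^*)$ is binomial with parameters $D$ and $1/6$, and Chebyshev's inequality gives $\Pr[R(x^*)<D/12]\le20/D$. Altogether the ratio is at most
\[
\frac{2H}{\log\log n}+k\,2^{-D/12}+\frac{20}D+\frac kn .
\]
The last three terms are $o(1)$, since $k\le\log n$ and $D\sim\sqrt{\log n}$.
\end{proof}

\section{Discussion and conclusions}

Only the times of the $k^2$ best boxes entered Lemma~\ref{lem:phase}, and only three at a time. This is why a fixed hash family can replace the search in~\cite{HKKO}, and why the factor $\sqrt{\log k}$ and the logarithmic limit on $k$ both disappear. We have not optimized the constant $18$ or the exponent $1/16$. The framework of~\cite{HKKO} also gives results for the classical case $k=1$, which our upper bound does not address.

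\end{document}
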